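\documentclass[11pt,a4paper]{amsart}
\usepackage[arrow,curve,matrix]{xy}
\usepackage[a4paper,centering]{geometry}

\title[Flips as derived equivalences]
{Flips as derived equivalences: a short proof of Ladkani's theorem on
unpunctured surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Tr}{Tr}

\newcommand{\eps}{\varepsilon}
\newcommand{\gL}{\Lambda}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[prop]{Remark}

\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Ladkani determined the unpunctured marked surfaces whose triangulations
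all have derived equivalent Jacobian algebras. His proof uses
$2$-Calabi-Yau categories and a computer check of local configurations.
We give a short proof by hand. A small algebra containing both diagonals
of a quadrilateral provides the tilting bimodule for a flip, and a single
exact sequence, read off from a basis, shows both that it is tilting and
what its endomorphism algebra is.

We also reprove the further properties of the resulting mutation classes,
including the fact that their Jacobian algebras form complete derived
equivalence classes.
\end{abstract}

\maketitle

\section{Motivation and Summary of Results}

Reflecting an acyclic quiver at a sink or a source does not change the
derived category of its path algebra~\cite{BGP73,Happel88}. Mutation of
quivers with potentials (QP)~\cite{DWZ08} extends reflection to arbitrary
vertices, but it may change the derived category of the Jacobian algebra,
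as happens already in type $A_3$. Ladkani~\cite{Ladkani11} looked for
mutation classes in which this never occurs, and found all those that come
from unpunctured surfaces. The purpose of this note is to prove his result
directly from the definitions.

We first recall his terminology. Algebras are basic and
finite-dimensional over an algebraically closed field $K$, modules are
right modules, paths are composed from left to right, and $P_i = e_i\gL$.
At a vertex $k$ without loops, the arrows ending and starting at $k$
define two complexes
\[
T^-_k(\gL) = \Bigl(P_k \to \bigoplus_{j \to k} P_j\Bigr) \oplus
\bigoplus_{i \neq k} P_i , \qquad
T^+_k(\gL) = \Bigl(\bigoplus_{k \to j} P_j \to P_k\Bigr) \oplus
\bigoplus_{i \neq k} P_i ,
\]
with all terms other than $P_k$ in degree $0$. If $T^\pm_k(\gL)$ is a
tilting complex, we say that the \emph{algebra mutation}
$\mu^\pm_k(\gL) = \End T^\pm_k(\gL)$ is defined. A QP mutation at $k$ is
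\emph{good} if the new Jacobian algebra is isomorphic to one of the algebra
mutations of the old one at $k$. The following conditions on a mutation
class of QPs are considered in~\cite{Ladkani11}.
\begin{enumerate}
\item[$(\delta_1)$] Its Jacobian algebras are finite-dimensional.
\item[$(\delta_2)$] Its Jacobian algebras are all derived equivalent.
\item[$(\delta_3)$] Every mutation in it is good, and $\mu^-_k$ and
$\mu^+_k$ give isomorphic algebras whenever both are defined.
\item[$(\delta_4)$] Only finitely many quivers occur in it.
\end{enumerate}

\subsection{Mutation classes from unpunctured surfaces}

Let $S$ be a compact connected oriented surface with non-empty boundary,
and let $M \subset \partial S$ be a finite set meeting every boundary
component. We exclude the discs with at most three marked points, which
have no arcs. A triangulation $\tau$ of $(S,M)$ has a QP
$(Q_\tau,W_\tau)$, whose Jacobian algebra we denote by $\gL_\tau$. Any two
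triangulations are connected by flips~\cite{FST08}, and flipping an arc
mutates the QP at that arc~\cite{Labardini09}. These QPs therefore form
one mutation class.

\begin{theorem}[{\cite[Theorem~1]{Ladkani11}}] \label{t:SM}
The mutation class of $(S,M)$ satisfies $(\delta_2)$ precisely when every
boundary component carries a single marked point, or $(S,M)$ is a disc with
$4$ or $5$ marked points.
\end{theorem}

For $(g,b) \neq (0,1)$, let $\cQ_{g,b}$ be the mutation class of the
surface of genus $g$ with $b \geq 1$ boundary components, each carrying one
marked point. Let $\cT_{g,b}$ be the class of its Jacobian algebras. A
triangle is \emph{internal} if its three sides are arcs.

\begin{theorem}[{\cite[Theorem~2]{Ladkani11}}] \label{t:gb}
Let $(g,b) \neq (0,1)$ and put $t = 4(g-1)+2b$.
\begin{enumerate}
\renewcommand{\theenumi}{\alph{enumi}}
\item
Conditions $(\delta_1)$--$(\delta_4)$ hold for $\cQ_{g,b}$.
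\item
Its quivers have $n = 6(g-1)+4b$ vertices and $2n-b = 12(g-1)+7b$ arrows,
and the triangulations have $t$ internal triangles.
\item
The algebras in $\cT_{g,b}$ have Cartan determinant $2^t$ and
Avella-Alaminos-Geiss invariant $b(1,1)+t(0,3)$.
\item
One can pass between any two algebras in $\cT_{g,b}$ by algebra mutations
without leaving $\cT_{g,b}$.
\item
An algebra derived equivalent to a member of $\cT_{g,b}$ belongs to
$\cT_{g,b}$.
\item
Different pairs $(g,b)$ give disjoint classes $\cQ_{g,b}$ and disjoint
classes $\cT_{g,b}$.
\end{enumerate}
\end{theorem}

The exceptional mutation classes also studied in~\cite{Ladkani11} do not
come from surfaces and are not discussed here.

\subsection{The method and earlier work}

The difficult step is to identify the endomorphism algebra of $T^-_k$
with the algebra of the flipped triangulation. In~\cite{Ladkani11} this is
done by realizing the algebras in a $2$-Calabi-Yau category, applying the
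criteria of~\cite{Ladkani10}, and running through the possible
neighborhoods of $k$ on a computer. The bad neighborhoods are then excluded
by means of the invariant of~\cite{AG08}. The neighborhoods are tabulated
in~\cite{Ladkani11b}.

The same step can be extracted from general results on gentle algebras.
Bobi\'nski and Malicki~\cite{BM08} and Bobi\'nski and Buan~\cite{BB12}
describe Brenner-Butler tilts by a rule on arrows and relations. Chang and
Schroll~\cite{CS23} and Soto~\cite{Soto23} describe silting mutations as
moves of arcs, analogous to the moves of Kauer~\cite{Kauer98}, using the
geometric model of the derived category~\cite{OPS18}. One could also
compare the complete derived invariants of~\cite{APS23}. Each of these
routes leaves the main work to a more general theorem.

We use none of them. We place $\gL_\tau$ and its flip as two corners of
one algebra $A$, given by a multiplication table, and take an off-diagonal
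corner as the tilting bimodule. A reflection symmetry of $A$ reduces
everything to one exact sequence. No endomorphisms of complexes have to be
composed, and it does not matter which vertices or sides of the
quadrilateral coincide. The algebra $A$ and this verification are our
contribution. The formal passage from the exact sequences to a tilting
module is the argument of Hu and Xi~\cite[Theorem~1.1]{HuXi11}, which we
include.

For necessity we follow Ladkani in using Holm's formula for the Cartan
determinant~\cite{Holm05}. We derive it from a matrix identity, in the
spirit of~\cite{BH08,JM24}, and we replace the inductive construction of
triangulations in~\cite{Ladkani11} by retriangulating one polygon.

Besides the basic facts on triangulations and their QPs, the proof of
Theorem~\ref{t:SM} quotes only the classical fact that a tilting module
induces a derived equivalence~\cite[III.2]{Happel88}. Here a
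$\gL$-module $X$ is \emph{tilting} if it has projective dimension at most
$1$, $\Ext^1_\gL(X,X)=0$, and there is an exact sequence
$0 \to \gL \to X^0 \to X^1 \to 0$ with $X^0,X^1 \in \add X$. For
Theorem~\ref{t:gb}(e), and only there, we use two further results, as
does~\cite{Ladkani11}:
\begin{itemize}
\item an algebra derived equivalent to a gentle algebra is
gentle~\cite{SZ03};
\item derived equivalent gentle algebras have the same
Avella-Alaminos-Geiss invariant~\cite[Theorem~A]{AG08}.
\end{itemize}

\section{The proofs}

\subsection{A basis of angles} \label{ssec:angles}

This subsection restates the description of $\gL_\tau$ given
in~\cite{ABCP10}. Let $H$ be the set of ends of arcs of $\tau$. Each arc
has two ends, even if it is a loop, and $\bar h$ denotes the end opposite
to $h$. Since the marked points lie on the boundary, the ends at each of
them are \emph{linearly} ordered, counterclockwise. An \emph{angle} is a
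pair $(h,h')$ of ends at the same marked point with $h<h'$. It goes from
the arc of $h$ to the arc of $h'$.

Write $\sigma(h)$ for the immediate successor of $h$, if there is one, and
put $\rho(h) = \overline{\sigma(h)}$. Regard $h$ as its arc directed away
from that end, and assign it to the triangle on its left. This identifies
$H$ with the set of those sides of triangles which are arcs. The side
$\rho(h)$ belongs to the same triangle as $h$ and precedes it in
counterclockwise order, and $\rho(h)$ is undefined exactly when the
preceding side is a boundary segment. Hence
\begin{equation} \label{e:rho}
\parbox{0.82\textwidth}{each internal triangle gives a $3$-cycle of $\rho$,
and each other triangle gives a non-cyclic chain of $\rho$ with one or two
elements.}
\end{equation}

The vertices of $Q_\tau$ are the arcs, its arrows are the angles
$(h,\sigma(h))$, and $W_\tau$ is the sum of the $3$-cycles of the internal
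triangles. An arrow that follows $(h,\sigma(h))$ in a path starts either at
$\sigma(h)$ or at $\rho(h)$. The paths of length two of the second kind are
exactly the cyclic derivatives of $W_\tau$. So the non-zero paths are those
turning around a single marked point. In other words, $\gL_\tau$ has a basis
consisting of the idempotents $e_i$ ($i \in \tau$) and the angles, and
angles multiply by the rule
\begin{equation} \label{e:mult}
(h,h')\,(h'',h''') =
\begin{cases}
(h,h''') & \text{if } h'=h'', \\
0 & \text{otherwise.}
\end{cases}
\end{equation}
In particular $\gL_\tau$ is finite-dimensional and gentle. Reversing the
orientation of $S$ replaces it by its opposite algebra.

\subsection{Good mutations from flips} \label{ssec:flip}

Let $\tau'$ be obtained from $\tau$ by flipping $k$ to $k'$. Label the
surrounding quadrilateral as follows.
\[
\xymatrix@=4.5pc{
{\cdot} \ar@{-}[r]^{a_2} \ar@{-}[d]_{c_1} \ar@{--}[dr]^(0.25){k'}
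& {\cdot} \ar@{-}[d]^{c_2} \\
{\cdot} \ar@{-}[r]_{a_1} \ar@{-}[ur]^(0.25){k} & {\cdot}
}
\]
In the counterclockwise order, $a_s$ comes immediately before $k$ at one of
its corners and immediately after $k'$ at the other. Sides and vertices of
the quadrilateral may coincide in $S$.

\begin{prop} \label{p:flip}
If $a_1$ and $a_2$ are arcs, then $T^-_k(\gL_\tau)$ is quasi-isomorphic to
a tilting module with endomorphism algebra $\gL_{\tau'}$.
\end{prop}
\begin{proof}
Draw both diagonals, and consider the ends and angles of all the arcs in
$\tau \cup \{k'\}$. For $s=1,2$ there are angles between consecutive ends
\[
\alpha_s = (h_s,x_s) \colon a_s \to k, \qquad
\beta_s = (y_s,\bar h_s) \colon k' \to a_s ,
\]
where $h_s, \bar h_s$ are the ends of $a_s$, while $x_1,x_2$ are the ends
of $k$ and $y_1,y_2$ those of $k'$.

Let $A$ have as a basis the idempotents $e_i$ for
$i \in \tau \cup \{k'\}$, all the angles, and one more element
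$\omega = e_{k'} \omega e_k$. Let $\omega^2=0$, and let $\omega$ annihilate
all angles on both sides. Multiply angles by~\eqref{e:mult}, except that
two products which would be zero are redefined as
\[
\beta_1 \alpha_1 = \omega, \qquad \beta_2 \alpha_2 = -\omega .
\]
Neither $\omega$ nor a concatenation of two angles is one of the
$\alpha_s,\beta_s$. So the two exceptions affect no product of three
non-idempotent basis elements, and $A$ is associative. With
$\eps = 1-e_{k'}$ and $\eps' = 1-e_k$ we have
\[
\eps A \eps = \gL_\tau, \qquad \eps' A \eps' = \gL_{\tau'} .
\]

We claim that the sequence of $\gL_\tau$-modules
\begin{equation} \label{e:right}
0 \to e_k A \eps \longrightarrow e_{a_1} A \eps \oplus e_{a_2} A \eps
\longrightarrow e_{k'} A \eps \to 0
\end{equation}
with maps $v \mapsto (\alpha_1 v,\alpha_2 v)$ and
$(v_1,v_2) \mapsto \beta_1 v_1 + \beta_2 v_2$ is exact. For an end $h$, let
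$R(h)$ be the span of the angles $(h,h')$ with $h'$ an end of an arc of
$\tau$. Since $x_s$ is the successor of $h_s$, we have
$R(h_s) = K\alpha_s \oplus \alpha_s R(x_s)$. Thus
\begin{align*}
e_k A \eps &= Ke_k \oplus R(x_1) \oplus R(x_2), \\
e_{a_s} A \eps &= K\alpha_s \oplus \alpha_s R(x_s) \oplus
Ke_{a_s} \oplus R(\bar h_s), \\
e_{k'} A \eps &= K\omega \oplus R(y_1) \oplus R(y_2).
\end{align*}
As a sequence of vector spaces, \eqref{e:right} is therefore the direct sum
of the exact sequence
\[
0 \to Ke_k \to K\alpha_1 \oplus K\alpha_2 \to K\omega \to 0
\]
and, for $s=1,2$, the two isomorphisms
\[
R(x_s) \xrightarrow{\ \alpha_s\cdot\ } \alpha_s R(x_s), \qquad
Ke_{a_s} \oplus R(\bar h_s) \xrightarrow{\ \beta_s\cdot\ } R(y_s).
\]
The last map is bijective because $\bar h_s$ is the successor of $y_s$.
This proves the claim.

Reversing the orientation of $S$ replaces $A$ by $A^{op}$ and interchanges
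$k$ with $k'$ and $\alpha_s$ with $\beta_s$. The claim then says that
\begin{equation} \label{e:left}
0 \to \eps' A e_{k'} \longrightarrow \eps' A e_{a_1} \oplus \eps' A e_{a_2}
\longrightarrow \eps' A e_k \to 0 ,
\end{equation}
with maps given by right multiplication by the $\beta_s$ and the
$\alpha_s$, is exact as well.

Now consider the $\gL_\tau$-module
\[
X = \eps' A \eps = e_{k'} A \eps \oplus
\bigoplus_{i \in \tau \setminus \{k\}} P_i .
\]
The arrows of $Q_\tau$ ending at $k$ are $\alpha_1$ and $\alpha_2$.
By~\eqref{e:right}, $X$ is quasi-isomorphic to $T^-_k(\gL_\tau)$, has
projective dimension at most $1$, and $\gL_\tau$ has the required
coresolution in $\add X$. Left multiplication gives maps
\[
\lambda_i \colon \eps' A e_i \to \Hom_{\gL_\tau}(e_i A \eps, X),
\]
which are bijective for $i \in \tau$, because then $e_i A \eps = P_i$.
Applying $\Hom_{\gL_\tau}(-,X)$ to~\eqref{e:right} thus yields an exact
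sequence
\[
0 \to \Hom(e_{k'} A \eps, X) \to \eps' A e_{a_1} \oplus \eps' A e_{a_2}
\to \eps' A e_k \to \Ext^1(e_{k'} A \eps, X) \to 0
\]
whose middle map is the surjection in~\eqref{e:left}. Hence
$\Ext^1(X,X)=0$ and $\lambda_{k'}$ is bijective. So $X$ is tilting, and the
algebra homomorphism
$\bigoplus_{i \in \tau'} \lambda_i \colon \gL_{\tau'} \to \End(X)$ is an
isomorphism.
\end{proof}

\begin{remark}
By~\eqref{e:right}, $e_{k'} A \eps \simeq \Tr D S_k$, where $S_k$ is the
simple module at $k$. Thus $X$ is the Brenner-Butler tilting module at $k$.
\end{remark}

\subsection{A necessary condition}

The Cartan matrix $C = (\dim e_i \gL e_j)$ is a Gram matrix of the Euler
form on the Grothendieck group of perfect complexes, so $\det C$ is a
derived invariant. Let $t(\tau)$ be the number of internal triangles of
$\tau$.

\begin{lemma}[Holm] \label{l:det}
The Cartan determinant of $\gL_\tau$ is $2^{t(\tau)}$.
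\end{lemma}
\begin{proof}
Let $N$ and $J$ be the $H \times H$ matrices with entries $1$ at the
positions $(h,\sigma(h))$ and $(h,\bar h)$, respectively, and $0$
elsewhere. Let $B$ be the $\tau \times H$ incidence matrix of arcs and ends,
so that $B^{\mathrm t} B = I+J$. The matrix $N$ is nilpotent, and the angles
are counted by $N+N^2+\dots = (I-N)^{-1}N$. Hence
$C = I + B(I-N)^{-1}N B^{\mathrm t}$. Since $\det(I+UV)=\det(I+VU)$ and
$\det(I-N)=1$,
\[
\det C = \det\bigl(I + (I-N)^{-1}N(I+J)\bigr) = \det(I+NJ).
\]
Now $NJ$ is the matrix of $\rho$. By~\eqref{e:rho}, each internal triangle
contributes a factor $2$ and each other triangle a factor $1$.
\end{proof}

\begin{lemma} \label{l:vary}
If $(S,M)$ is not one of the surfaces listed in Theorem~\ref{t:SM}, then
$t(\tau)$ depends on $\tau$.
\end{lemma}
\begin{proof}
A disc with at least six marked points has a triangulation with an internal
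triangle, and a fan triangulation with none.

Otherwise $S$ is not a disc, and some boundary component carries
$m \geq 2$ marked points. Let $p$ be one of them and let $\ell$ be the loop
at $p$ running parallel to this component. It is an arc, and together with
the $m$ boundary segments it bounds an $(m+1)$-gon. Extend $\ell$ to a
triangulation, and let $\Delta$ be the triangle adjacent to $\ell$ outside
this polygon. All sides of $\Delta$ have $p$ as an endpoint, while the
boundary segments at $p$ belong to the polygon. So $\Delta$ is internal.

Attach $\Delta$ to the polygon along $\ell$, and retriangulate the resulting
$(m+2)$-gon by the fan at the corner of $\Delta$ opposite to $\ell$. Each of
the $m$ new triangles has a boundary side, so the number of internal
triangles has decreased.
\end{proof}

\subsection{Sufficiency and further properties}

Suppose that each boundary component carries one marked point. Then
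distinct boundary segments are disjoint, and each occurs only once as a side
of a triangle. Consequently
\begin{equation} \label{e:adj}
\parbox{0.82\textwidth}{two adjacent sides of a triangle, or of the
quadrilateral of a flip, are never both boundary segments.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:SM}]
Necessity follows from Lemmas~\ref{l:det} and~\ref{l:vary}. For a disc with
$4$ or $5$ marked points, all triangulations are rotations of one another,
so their algebras are isomorphic.

In the remaining case consider a flip, labeled as in
Section~\ref{ssec:flip}. Each of $a_1,a_2$ is adjacent to each of
$c_1,c_2$. By~\eqref{e:adj}, either $a_1,a_2$ are both arcs or $c_1,c_2$ are
both arcs. Proposition~\ref{p:flip} applies to the flip from $\tau$ to
$\tau'$ in the first case, and to the flip from $\tau'$ to $\tau$ in the
second. Either way $\gL_\tau$ and $\gL_{\tau'}$ are derived equivalent.
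Since flips connect all triangulations, $(\delta_2)$ holds.
\end{proof}

We turn to Theorem~\ref{t:gb}, starting with condition $(\delta_3)$.

\begin{lemma} \label{l:d3}
Let $\gL_\tau \in \cT_{g,b}$. Then $\mu^-_k(\gL_\tau)$ is defined if and
only if $a_1,a_2$ are arcs, and $\mu^+_k(\gL_\tau)$ is defined if and only
if $c_1,c_2$ are arcs. Whenever one of them is defined, it is isomorphic to
$\gL_{\tau'}$.
\end{lemma}
\begin{proof}
If $a_1,a_2$ are arcs, Proposition~\ref{p:flip} gives
$\mu^-_k(\gL_\tau) \simeq \gL_{\tau'}$. Suppose instead that $a_s$ is a
boundary segment. Then $c_s$ is an arc by~\eqref{e:adj}, and the arrow
$\gamma \colon k \to c_s$ at the corner of $a_s$, $k$ and $c_s$ starts at an
end with no predecessor. So $\alpha\gamma = 0$ for every arrow $\alpha$
ending at $k$. Thus $\gamma$ is a non-zero element of $H^{-1}(T^-_k)e_{c_s}
= \Hom(P_{c_s},T^-_k[-1])$. As $P_{c_s}$ is a summand of $T^-_k$, this
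complex is not tilting.

The duality $\Hom_\gL(-,\gL)$ takes $T^+_k(\gL)$ to $T^-_k(\gL^{op})$. The
statements on $\mu^+_k$ therefore follow by reversing the orientation, which
interchanges the roles of $a_s$ and $c_s$.
\end{proof}

Next we recall the invariant $\phi$ of~\cite[\S 3]{AG08}, in the notation of
Section~\ref{ssec:angles}; compare~\cite[\S 1]{OPS18}. Let $\gL \neq K$ be a
connected gentle algebra. Its \emph{permitted threads} are its maximal
non-zero paths, together with as many trivial paths as are needed for every
vertex to occur exactly twice. Let $H$ be the set of these occurrences, and
let $h \mapsto \bar h$ swap the two occurrences of each vertex. The threads
partition $H$ into linearly ordered sets, which define $\sigma$, $\rho$ and
angles as before, and $\gL$ is recovered by~\eqref{e:mult}. For $\gL_\tau$
these are the data of Section~\ref{ssec:angles}.

The partial injection $\rho$ splits $H$ into cycles and maximal chains
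$h,\rho(h),\dots,\rho^m(h)$ of length $m \geq 0$. The chains are the
forbidden threads of~\cite{AG08} that do not lie on cycles. They end at the
last elements of the permitted threads, and they begin at the elements
$\bar y$ with $y$ first in its thread. Define a permutation of the permitted
threads as follows: take the chain ending at the last element of a given
thread, write its beginning as $\bar y$, and pass to the thread of $y$. Then
$\phi(\gL)$ is the formal sum of a term $(r,m)$ for each orbit of $r$
threads whose chains have total length $m$, and a term $(0,m)$ for each
$m$-cycle of $\rho$. In particular, $\phi(\gL) = b(1,1)+t(0,3)$ means that
\begin{equation} \label{e:phi}
\parbox{0.82\textwidth}{$\rho$ has $t$ cycles, all of length $3$; there are
$b$ permitted threads; and $\rho(\bar y)=z$ whenever $y$ and $z$ are the
first and last elements of one thread.}
\end{equation}

The next lemma uses the standard gluing construction, see~\cite{ABCP10,OPS18}.
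A formula for $\phi(\gL_\tau)$ on any unpunctured surface is given
in~\cite{DRS12}.

\begin{lemma} \label{l:phi}
A connected gentle algebra $\gL \neq K$ has $\phi(\gL) = b(1,1)+t(0,3)$ if
and only if $\gL \simeq \gL_\tau$, where $\tau$ is a triangulation with $t$
internal triangles of a surface with $b$ boundary components, each carrying
one marked point.
\end{lemma}
\begin{proof}
Let $\tau$ be such a triangulation. By~\eqref{e:adj}, the triangle
containing the boundary segment at a marked point $p$ has two arcs as its
other sides. They are given by the first end $y$ and the last end $z$ at
$p$. This triangle lies to the left of $\bar y$ and of $z$, so
$\rho(\bar y)=z$. Together with~\eqref{e:rho}, this gives~\eqref{e:phi}.

Conversely, assume~\eqref{e:phi}, so that the chains of $\rho$ are the pairs
$\{\bar y,z\}$. Take an oriented triangle for each cycle and each chain, and
label its sides, directed counterclockwise, by the corresponding elements of
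$H$, with $\rho(h)$ preceding $h$. One side remains unlabeled for each
chain. Glue each side $h$ to the side $\bar h$, reversing the direction. The
result is an oriented surface, connected because $\gL$ is.

The corner at the start of the side $h$ lies between $h$ and
$\overline{\rho(h)} = \sigma(h)$, or between $h$ and the boundary if
$\sigma(h)$ is undefined. Hence the vertices correspond to the permitted
threads, they lie on the boundary, and the ends at each of them occur in the
order of its thread. The unlabeled side of $\{\bar y,z\}$ joins the vertex
of $y$ to that of $z$. These coincide, so this side is a whole boundary
component with one marked point. The glued sides cut out no monogon or
bigon, since neither can be tiled by triangles without interior vertices.
They thus form a triangulation $\tau$ of the required kind, and
$\gL \simeq \gL_\tau$ by~\eqref{e:mult}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:gb}]
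We begin with (b). By~\eqref{e:adj}, a triangulation with $n$ arcs and $t$
internal triangles has exactly $b$ other triangles, each with one boundary
side. Counting sides and computing the Euler characteristic give
\[
2n = 3t+2b, \qquad b-(n+b)+(t+b) = 2-2g-b .
\]
These equations yield the stated values of $n$ and $t$. The number of arrows
is $3t+b = 2n-b$.

The numbers of vertices and arrows thus determine $b$ and $g$, which
proves~(f), and they leave only finitely many quivers, which is
$(\delta_4)$. Condition $(\delta_1)$ was seen in Section~\ref{ssec:angles},
and $(\delta_2)$ is part of Theorem~\ref{t:SM}. Since $a_1,a_2$ or $c_1,c_2$
are arcs, Lemma~\ref{l:d3} gives $(\delta_3)$. This proves (a), and (d)
follows because flips connect all triangulations. Part (c) follows from
Lemmas~\ref{l:det} and~\ref{l:phi}.

For (e), let $\gL'$ be derived equivalent to a member of $\cT_{g,b}$. It is
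connected and has $n \geq 2$ simple modules. By~\cite{SZ03} it is gentle,
and by~\cite{AG08} we have $\phi(\gL') = b(1,1)+t(0,3)$.
Lemma~\ref{l:phi} shows that $\gL' \in \cT_{g',b}$ for some $g'$, with the
same number $t$ of internal triangles. By (b), $g'=g$.
\end{proof}

\section{Examples}

\subsection{The annulus}
For $(g,b)=(0,2)$, let $k$ be the sink of the Kronecker quiver. Then
$c_1,c_2$ are the boundary segments and $a_1=a_2=a$ is the other arc. The
algebra $A$ of Proposition~\ref{p:flip} is given by
\[
\xymatrix@=3pc{
k' \ar@<0.5ex>[r]^{\beta_1} \ar@<-0.5ex>[r]_{\beta_2} &
a \ar@<0.5ex>[r]^{\alpha_1} \ar@<-0.5ex>[r]_{\alpha_2} & k
}
\qquad \text{with} \qquad \beta_1\alpha_1 + \beta_2\alpha_2 = 0 .
\]
The products $\beta_1\alpha_2$ and $\beta_2\alpha_1$ are the two angles from
$k'$ to $k$, and the extra element $\omega = \beta_1\alpha_1$ accounts for
the crossing of the diagonals. The tilt is the reflection at $k$.

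\subsection{The hexagon}
Let $\tau$ be a triangulation of the hexagon with an internal triangle, and
let $k$ be one of its sides. The other triangle at $k$ has two boundary
sides, one of the $a_s$ and one of the $c_s$, so Proposition~\ref{p:flip}
applies in neither direction. The flip turns the $3$-cycle with radical
square zero into the path algebra of a linearly oriented $A_3$, and the
Cartan determinant drops from $2$ to $1$.

\end{document}
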